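\documentclass[12pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{con}{Conjecture}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Kb}{\overline{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\Rib}{\mathrm{Rib}}
\newcommand{\id}{\mathrm{id}}
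\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ta}{Ta}
\DeclareMathOperator{\Pic}{Pic}

\title{Freeness of Mordell--Weil groups over the division fields of arbitrary semiabelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a semiabelian variety, let $\Gamma$ be a subgroup of finite rank, and let $L$ be a finite extension of the field generated by the saturated closure of $\Gamma$. Checcoli and Dill showed that $G(L)$ is free modulo the saturated closure if $G$ is almost split and defined over a number field. We treat every semiabelian variety over every finitely generated field of characteristic zero: $G(L)$ is free modulo an explicit group of finite rank, which we call the Ribet closure of $\Gamma$. We determine all $G$ for which the saturated closure always suffices, and all $G$ for which it suffices to add the Ribet points. For every other $G$ over a number field, a conjecture of Plessis on points of small height is false. The proof combines Pontryagin's criterion with a Kummer theory for symmetric line bundles.
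\end{abstract}

\section{Introduction}\label{intro}

Let $K$ be a finitely generated field of characteristic zero, for example a number field, and fix an algebraic closure $\Kb$. A semiabelian variety $G$ over $K$ is an extension
\[ 0\longrightarrow T\longrightarrow G\stackrel{\pi}{\longrightarrow}A\longrightarrow 0\]
of an abelian variety $A$ by a torus $T$. It is \emph{almost split} if it is isogenous to $T\times A$. We write its group law additively, and $G_\tor$ is its torsion subgroup. Homomorphisms and isogenies are taken over $\Kb$ unless a field is specified. The \emph{division closure} $\Gamma_\dv$ of a subgroup $\Gamma\subset G(\Kb)$ consists of the points that have a positive multiple in $\Gamma$, and its \emph{saturated closure} is $\Gamma_\sat=(\End(G)\cdot\Gamma)_\dv$.

Suppose for the moment that $K$ is a number field. R\'emond's generalisation of Lehmer's conjecture \cite[Conjecture 3.4]{Rem} predicts that, on a torus or an abelian variety, all sufficiently small points over $K(\Gamma)$ belong to $\Gamma_\sat$ when $\Gamma$ has finite rank. On other semiabelian varieties this can fail \cite[Section 5]{Rem}, because of the \emph{deficient} or \emph{Ribet points} of \cite{JR}. These are the points $P$ for which there is a number field $F$ such that $P\in \ell\, G(F(G[\ell]))$ for all large primes $\ell$. They form a group $G_\Rib$. Plessis suggested that they are the only obstruction \cite[Conjecture 1.3]{Ple}.

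\begin{con}[Plessis]\label{con-ple}
Let $G$ be a semiabelian variety over a number field $K$, with canonical height $h_G$, and let $\Gamma\subset G(\Kb)$ have finite rank. Then $h_G$ is bounded from below by a positive constant on $G(K(\Gamma))\setminus(\Gamma_\sat+G_\Rib)$.
\end{con}

Little is known about such bounds. For $\Gamma$ of rank zero they hold on tori \cite{AZ} and on abelian varieties with complex multiplication \cite{BS}. In positive rank, there are results for radical extensions that involve only finitely many primes, see \cite{Amo,Ple,CDPT}.

Pottmeyer \cite{Pot} observed that R\'emond's conjecture forces certain quotients of Mordell--Weil groups to be free, and he proved this freeness for $\Gm$. The rank zero case for $\Gm^t\times A$ follows from \cite[Appendix A]{BHP}. Both results are contained in the following one \cite[Theorem 2]{CD}.

\begin{theorem}[Checcoli--Dill]\label{thm-CD}
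Suppose that $K$ is a number field, that $G$ is almost split, and that $\Gamma\subset G(\Kb)$ has finite rank. Then $G(L)/\Gamma_\sat$ is free abelian for every finite extension $L$ of $K(\Gamma_\sat)$.
\end{theorem}

Our purpose is to remove the splitting hypothesis. For this, $\Gamma_\sat$ has to be enlarged, and in general $\Gamma_\sat+G_\Rib$ is still too small. The right group can be described as follows. Let $X$ be the character group of $T$. Each $\chi\in X$ pushes $G$ out to an extension of $A$ by $\Gm$, with class $c(\chi)\in A^\vee$, and sends a point $P$ to a vector in the fibre of the Poincar\'e bundle over $(\pi(P),c(\chi))$. These vectors lie in different lines, but they can be compared after a pull-back to one auxiliary abelian variety. This produces \emph{symbols} $\langle P,\chi\rangle$ in a $\Q$-vector space. The \emph{Ribet closure} $\Gamma_\Rib$ consists of the points $P$ such that
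\begin{enumerate}[(i)]
\item a positive multiple of $\pi(P)$ lies in $\End(A)\cdot\pi(\Gamma)+\Hom(A^\vee,A)\cdot c(X)$, and
\item every $\langle P,\chi\rangle$ is a rational linear combination of symbols $\langle\gamma,\chi'\rangle$ with $\gamma\in\Gamma$ and $\chi'\in X$.
\end{enumerate}
The precise version is Definition \ref{def-rib}; it does not involve a field of definition. Over a number field, the Ribet closure of $\{0\}$ is $G_\Rib$ (Proposition \ref{prop-deficient}), and we denote it by $G_\Rib$ over any field.

We call a Galois extension $E/K$ \emph{almost abelian} if there is an integer $\nu\geq1$ such that all $\nu$-th powers in $\Gal(E/K)$ are central. This class was studied in \cite{ADZ}. It contains $K$ itself, the maximal abelian extension of $K$, and the compositum of all extensions of $K$ of degree below a given bound. Our main result is the following.

\begin{theorem}\label{thm-main}
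Let $G$ be any semiabelian variety over a finitely generated field $K$ of characteristic zero, and let $\Gamma\subset G(\Kb)$ be a subgroup of finite rank. Then $\Gamma_\Rib$ is a divisible group of finite rank, and
\[\Gamma_\sat\subset\Gamma_\Rib\subset G(K(\Gamma_\sat)).\]
If $E/K$ is almost abelian and $L$ is a finite extension of $E(\Gamma_\sat)$, then $G(L)/\Gamma_\Rib$ is free abelian.
\end{theorem}

Thus $\Gamma_\Rib$ is the largest divisible subgroup of $G(L)$, and $G(L)/\Gamma_\sat$ is the direct sum of a free group and the finite-dimensional $\Q$-vector space $\Gamma_\Rib/\Gamma_\sat$. Our second result compares the two closures.

\begin{theorem}\label{thm-class}
Let $G$ be a semiabelian variety over $K$.
\begin{enumerate}[(a)]
\item The equality $\Gamma_\Rib=\Gamma_\sat+G_\Rib$ holds for all $\Gamma\subset G(\Kb)$ of finite rank if and only if $G$ is isogenous to a product $G_1^t\times A'$, where $t\geq 0$, $A'$ is an abelian variety, and $G_1$ is an extension of an abelian variety $A_1$ by $\Gm$.
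\item The equality $\Gamma_\Rib=\Gamma_\sat$ holds for all such $\Gamma$ if and only if this product can be chosen so that the class of $G_1$ generates a Zariski dense subgroup of $A_1^\vee$, the algebra $\End(A_1)\otimes\Q$ is a product of totally real fields, and $\Hom(A_1,A')=0$.
\end{enumerate}
\end{theorem}

We allow $A_1=0$, which gives the almost split varieties. Hence Theorems \ref{thm-main} and \ref{thm-class} contain Theorem \ref{thm-CD}. They also show that its conclusion holds for all $\Gamma$ exactly for the varieties in (b). Among these are all extensions by $\Gm$ of an abelian variety with endomorphism ring $\Z$. Part (a) has the following consequence.

\begin{cor}\label{cor-ple}
Conjecture \ref{con-ple} is false for every semiabelian variety over a number field that is not of the form in Theorem \ref{thm-class}(a). Such varieties exist in dimension $3$.
\end{cor}

We can also say what happens when $\Gamma$ has infinite rank. We use the following condition, which can always be achieved by a finite extension of $K$:
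\begin{equation}\label{H}\tag{H}
\text{$T$ is split over $K$, and all endomorphisms of $A$ are defined over $K$.}
\end{equation}

\begin{theorem}\label{thm-infinite}
Assume \eqref{H} and let $\Gamma\subset G(K)$ be an arbitrary subgroup. Let $E/K$ be almost abelian and let $L/E(\Gamma_\sat)$ be finite. Then $\Gamma_\Rib\subset G(L)$, and $G(L)/\Gamma_\Rib$ is free abelian if and only if $G(K)/(G(K)\cap\Gamma_\Rib)$ is.
\end{theorem}

The condition holds for $\Gamma=G(K)$. It can fail, as the kernel of a surjection $\Q^\times\to\Q$ shows. Characteristic zero is needed as well: for $\Gamma=\langle x\rangle\subset\mathbb{F}_p(x)^\times$, the field generated by $\Gamma_\sat$ is perfect, so its multiplicative group has no non-trivial free quotient.

Two questions remain open. We prove no lower bound for the height, and in particular no new case of R\'emond's conjecture; a corrected form of Conjecture \ref{con-ple} is stated in Appendix \ref{app-ple}. Moreover, the free group in Theorem \ref{thm-main} clearly has infinite rank if $T\neq 0$, but we do not answer Habegger's question, recorded in \cite{CD}, whether this is also true for abelian varieties over number fields.

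The proof of Theorem \ref{thm-main} begins with two reductions, as in \cite{Pot,CD}. In Section \ref{sec-red1} we reduce to the situation of \eqref{H}. In Section \ref{sec-red2} we use Pontryagin's criterion to deduce Theorems \ref{thm-main} and \ref{thm-infinite} from the following statement, which extends \cite[Theorem 3]{CD}.

\begin{theorem}\label{thm-tech}
Assume \eqref{H}. Let $\Gamma\subset G(K)$ be a subgroup, let $E/K$ be almost abelian, and put $L=E(\Gamma_\sat)$. Then:
\begin{enumerate}[(a)]
\item $\Gamma_\Rib\subset G(L)\cap G(K)_\dv$;
\item there is an integer $d\geq1$ such that $dP\in G(K)+\Gamma_\Rib$ for all $P\in G(L)\cap G(K)_\dv$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm-class} is purely geometric and is proved in Section \ref{sec-class}. After collecting results from Kummer theory in Section \ref{sec-Kummer}, we prove Theorem \ref{thm-tech} in Section \ref{sec-proof}. The abelian quotient is handled by the method of \cite[Section 8]{CD}. The new difficulty is that a point of $G$ has no toric coordinates, and that $L$ need not be abelian over $E(G_\tor\cap T,A_\tor)$. We replace toric coordinates by pairs consisting of a symmetric line bundle and a vector in one of its fibres, and we attach Kummer characters to these pairs. On commutators, such a character recovers the Riemann form of the bundle. This bounds its divisibility uniformly over all primes.

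The link between commutators and the Weil pairing goes back to Ribet \cite{Rib} and Jacquinot--Ribet \cite{JR}. Our definition of $\Gamma_\Rib$ is modelled on the description of the unipotent radical of the Galois group of a $1$-motive by Bertrand \cite{Ber98} and Bertolin \cite{Bertolin}, whose $\ell$-adic counterpart is due to Jossen \cite{Jos}. Those works determine algebraic groups and Lie algebras, whereas freeness requires integral bounds, and we do not use their results. Appendix \ref{app-kummer} carries the Kummer theory that we need over to finitely generated fields, and Appendix \ref{app-ple} is devoted to Conjecture \ref{con-ple}.

\section{Preliminaries on semiabelian varieties}\label{sec-prelim}

For a field $F\subset\Kb$ we put $\Gal_F=\Gal(\Kb/F)$, and for an abelian group $M$ we put $M_\Q=M\otimes\Q$. Since $G(\Kb)$ is divisible, $G(\Kb)_\Q=G(\Kb)/G_\tor$. The subgroups that equal their division closure correspond to the subspaces of this vector space.

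The torsion points are Zariski dense in $G$, so all endomorphisms of $G$ are defined over $K(G_\tor)$. Each point of $\Gamma_\sat$ is the sum of a torsion point and of images of points of $\Gamma_\dv$ under endomorphisms. Hence
\begin{equation}\label{eq-sat-div}
K(\Gamma_\sat)=K(\Gamma_\dv).
\end{equation}

\subsection{On the Poincar\'e biextension}

We refer to \cite{Mum} and \cite[Section 10.2]{Del} for the following facts. Let $C$ be an abelian variety and let $\cP_C$ be the Poincar\'e bundle on $C\times C^\vee$, with fibres $\cP_{p,q}$. It is canonically trivial along both axes, and it carries two mutually compatible partial group laws
\[ +_1\colon\cP_{p,q}\otimes\cP_{p',q}\xrightarrow{\ \sim\ }\cP_{p+p',q},\qquad +_2\colon\cP_{p,q}\otimes\cP_{p,q'}\xrightarrow{\ \sim\ }\cP_{p,q+q'}.\]
They are algebraic and defined over any field of definition of $C$. Under $+_1$, the non-zero vectors over $C\times\{q\}$ form an extension $H_q$ of $C$ by $\Gm$, and $q\mapsto H_q$ identifies $C^\vee$ with $\mathrm{Ext}^1(C,\Gm)$. We denote the Weil pairing by $e_n\colon C[n]\times C^\vee[n]\to\mu_n$.

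\begin{lemma}\label{lem-weil}
Suppose that $C$ and $q\in C^\vee$ are defined over $F$, and let $nq_n=q$. If $\sigma\in\Gal_F$ fixes $C[n]$ and $\mu_n$ pointwise and $x\in H_q[n]$ has image $\bar x\in C[n]$, then
\[\sigma(x)-x=e_n(\bar x,\sigma(q_n)-q_n)\in\mu_n\subset H_q.\]
\end{lemma}

\begin{proof}
For $y\in C^\vee(\Kb)$, choose $v\in H_y[n]$ above $\bar x$. It is unique up to $\mu_n$, so its $n$-th multiple for $+_2$ is a well-defined vector $s(y)\in\cP_{\bar x,ny}$. The compatibility of the two laws gives $s(y)\in H_{ny}[n]$ and $s(y+y')=s(y)+_2s(y')$. For $y\in C^\vee[n]$, the scalar $s(y)\in\cP_{\bar x,0}$ is the Weil pairing $e_n(\bar x,y)$; this fixes our sign convention. Now $x-s(q_n)\in\mu_n$, and $\sigma(s(q_n))=s(\sigma q_n)=s(q_n)+_2s(\sigma q_n-q_n)$.
\end{proof}

All line bundles on an abelian variety $B$ will be rigidified at the origin. An isomorphism between two of them is then unique, and is therefore defined over every common field of definition. We write $\phi_\cL\colon B\to B^\vee$ for the homomorphism attached to $\cL$. The group $\Pic^+(B)$ of symmetric line bundles is finitely generated, since $\cL\mapsto\phi_\cL$ has finite kernel on it. For homomorphisms $f\colon B\to C$ and $g\colon B\to C^\vee$, the bundle $\cL(f,g)=(f,g)^*\cP_C$ is symmetric and is additive in each of $f$ and $g$. We have
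\begin{equation}\label{eq-phi}
\phi_{\cL(f,g)}=f^\vee g+g^\vee f,\qquad \cL^{\otimes2}\simeq\cL(\id,\phi_\cL)\quad\text{for }\cL\in\Pic^+(B).
\end{equation}

Return to $G$ and put $X=\Hom(T,\Gm)$. For $\chi\in X$, let $c(\chi)\in A^\vee(\Kb)$ be the class of the push-out $\chi_*G$. Since $\Hom(A,\Gm)=0$, there is a unique homomorphism $\tilde\chi\colon G\to H_{c(\chi)}$ that induces $\chi$ on $T$ and the identity on $A$. By uniqueness, $\widetilde{\chi+\chi'}(P)=\tilde\chi(P)+_2\tilde\chi'(P)$. If $T$ is split over $K$, then $c(\chi)$ and $\tilde\chi$ are defined over $K$.

\subsection{On the Ribet closure}

A \emph{frame} is a pair $(B,b)$, where $B$ is an abelian variety and $b\in B(\Kb)$ generates a Zariski dense subgroup. A homomorphism $f\colon B\to C$ is then determined by the class of $f(b)$ in $C(\Kb)_\Q$. We say that the frame \emph{captures} $x\in C(\Kb)$ if $x\in(\Hom(B,C)\cdot b)_\dv$.

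Let $x_1,\dots,x_r$ be points on abelian varieties $C_1,\dots,C_r$. Take for $B$ the identity component of the Zariski closure of $\Z\cdot(x_1,\dots,x_r)$, and for $b$ a positive multiple of $(x_1,\dots,x_r)$ that lies in $B$. We call $(B,b)$ a frame \emph{generated} by the $x_i$. By Poincar\'e reducibility, the points of $C$ that it captures form the division closure of $\sum_i\Hom(C_i,C)\cdot x_i$.

Given a frame, let $\cM=\cM(B,b)$ be the set of isomorphism classes of pairs $(\cL,u)$, where $\cL\in\Pic^+(B)$ and $u$ is a non-zero vector in the fibre $\cL_b$. The tensor product makes $\cM$ a group, which we write additively, and there is an exact sequence
\begin{equation}\label{eq-M}
0\longrightarrow\Kb^\times\longrightarrow\cM\longrightarrow\Pic^+(B)\longrightarrow0.
\end{equation}
Suppose that the frame captures $c(X)$, and put
\[G^b=\{P\in G(\Kb)\mid\pi(P)\in\Hom(B,A)\cdot b\},\qquad X^b=\{\chi\in X\mid c(\chi)\in\Hom(B,A^\vee)\cdot b\}.\]
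The group $X^b$ has finite index in $X$. For $P\in G^b$ and $\chi\in X^b$, write $\pi(P)=f_P(b)$ and $c(\chi)=g_\chi(b)$, and define the \emph{symbol}
\[\langle P,\chi\rangle=\bigl(\cL(f_P,g_\chi),\tilde\chi(P)\bigr)\in\cM.\]
The laws $+_1$ and $+_2$ show that it is additive in both arguments. For $P\in T(\Kb)$ it equals $\chi(P)\in\Kb^\times$. By linearity, $\langle P,\chi\rangle$ is defined in $\cM_\Q$ for all $\chi\in X_\Q$ and all $P$ such that $\pi(P)$ is captured.

\begin{lemma}\label{lem-symbol}
\begin{enumerate}[(a)]
\item If $\varphi\colon G\to G'$ is a homomorphism and $\chi'$ is a character of the toric part of $G'$, then $\langle\varphi(P),\chi'\rangle=\langle P,\chi'\circ\varphi|_T\rangle$ in $\cM_\Q$ whenever both sides are defined.
\item The linear relations in $\cM_\Q$ between given symbols do not depend on the frame.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\alpha\colon A\to A'$ be induced by $\varphi$, and put $\chi=\chi'\circ\varphi|_T$. There is a canonical isomorphism of biextensions $(\alpha\times\id)^*\cP_{A'}\simeq(\id\times\alpha^\vee)^*\cP_A$. By the uniqueness of $\tilde\chi$, it carries $\tilde\chi'(\varphi(P))$ to $\tilde\chi(P)$. It remains to pull this isomorphism back to $B$.

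(b) Let $h\colon(B',b')\to(B,b)$ be a homomorphism of frames, meaning that $h(b')=b$. Pull-back along $h$ preserves symbols. It is injective on $\cM_\Q$ by \eqref{eq-M}, because $h$ is surjective. Two frames $(B_i,b_i)$ are linked by homomorphisms $(B_3,b_3)\to(B_i,kb_i)\leftarrow(B_i,b_i)$, where $(B_3,b_3)$ is generated by $b_1$ and $b_2$, and $b_3=k(b_1,b_2)$.
\end{proof}

\begin{definition}\label{def-rib}
Let $\Gamma\subset G(\Kb)$ be a subgroup such that $\pi(\Gamma)$ has finite rank, and put
\[\Delta=\bigl(\End(A)\cdot\pi(\Gamma)+\Hom(A^\vee,A)\cdot c(X)\bigr)_\dv\subset A(\Kb).\]
Choose a frame that captures $\pi(\Gamma)$ and $c(X)$, and hence $\Delta$. Let $\cN_\Q\subset\cM_\Q$ be the span of the symbols $\langle\gamma,\chi\rangle$ with $\gamma\in\Gamma$ and $\chi\in X$. The \emph{Ribet closure} of $\Gamma$ is
\[\Gamma_\Rib=\{P\in G(\Kb)\mid\pi(P)\in\Delta\text{ and }\langle P,\chi\rangle\in\cN_\Q\text{ for all }\chi\in X\}.\]
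We put $G_\Rib=\{0\}_\Rib$.
\end{definition}

The group $\Gamma_\Rib$ equals its division closure, depends only on $\Gamma_\dv$, and increases with $\Gamma$. By Lemma \ref{lem-symbol}, it is independent of the frame, is compatible with isogenies, and contains $\Gamma_\sat$. Moreover,
\begin{equation}\label{eq-toric}
(\Gamma_\Rib\cap T(\Kb))_\Q=\Hom\bigl(X,\cN_\Q\cap(\Kb^\times)_\Q\bigr).
\end{equation}
As $\Delta$ has finite rank, it follows that $\Gamma_\Rib$ has finite rank whenever $\Gamma$ does. It also follows that $G_\Rib\cap T(\Kb)$ is torsion, and that $\Gamma_\Rib=\Gamma_\sat$ if $G$ is a torus.

\begin{lemma}\label{lem-Grib}
If $(B,b)$ is generated by generators of $c(X)$, then $P\mapsto f_P$ induces an isomorphism
\[G_\Rib/G_\tor\simeq\{f\in\Hom(B,A)_\Q\mid f^\vee g_\chi+g_\chi^\vee f=0\text{ for all }\chi\in X^b\}.\]
\end{lemma}

\begin{proof}
By \eqref{eq-phi} and \eqref{eq-M}, the condition on $f_P$ says that all the symbols $\langle P,\chi\rangle$ lie in $(\Kb^\times)_\Q$. In that case, translation by a unique element of $T(\Kb)_\Q=\Hom(X,(\Kb^\times)_\Q)$ makes them all vanish.
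\end{proof}

\section{A first reduction}\label{sec-red1}

\begin{proposition}\label{prop-red1}
It suffices to prove Theorem \ref{thm-main} when \eqref{H} holds and $\Gamma\subset G(K)$.
\end{proposition}

\begin{proof}
We have seen that $\Gamma_\Rib$ is divisible, has finite rank, and contains $\Gamma_\sat$. Replacing $\Gamma$ by a finitely generated subgroup of the same rank changes neither closure. Let $K'/K$ be the smallest extension over which \eqref{H} holds and the points of $\Gamma$ are rational. It is finite, and $EK'/K'$ is almost abelian. The special case shows that $\Gamma_\Rib\subset G(K'(\Gamma_\sat))$ and that $G(LK')/\Gamma_\Rib$ is free. Subgroups of free abelian groups are free, so it remains to check that $\Gamma_\Rib\subset G(K(\Gamma_\sat))$.

If $A=0$, then $\Gamma_\Rib=\Gamma_\sat$. If $A\neq0$, then the field $K(G_\tor)$ contains $K(A_\tor)$, and so it contains $\mu_\infty$ by the Weil pairing. By the density of torsion points, all characters of $T$ and all endomorphisms of $A$ are defined over it. Hence $K'\subset K(\Gamma_\sat)$.
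\end{proof}

\section{Pontryagin's criterion and a further reduction}\label{sec-red2}

Pontryagin's criterion states that a countable torsion-free abelian group is free if all its subgroups of finite rank are free \cite[Theorem 19.1]{Fuchs}. We use it in the same way as \cite[Lemma 3.1]{Pot}. We also use the theorem of Mordell--Weil and N\'eron: the rational points of an abelian variety over a finitely generated field form a finitely generated group \cite[Chapter 6]{Lang}.

\begin{lemma}\label{lem-free}
Assume \eqref{H} and let $F/K$ be finite. Then $\pi\colon G(F)\to A(F)$ is surjective, and $G(F)/G(F)_\tor$ is free abelian.
\end{lemma}

\begin{proof}
Surjectivity follows from Hilbert's Theorem 90. Let $k$ be the algebraic closure of $\Q$ in $F$, a number field. The group $F^\times/k^\times$ embeds into the divisor group of a normal projective model of $F/k$. The group $k^\times$ is free modulo torsion, by factorisation into prime ideals and the unit theorem. Hence $F^\times$ and $T(F)$ are free modulo torsion. Choose a finitely generated free subgroup $\Lambda\subset G(F)$ that $\pi$ maps isomorphically onto a subgroup of finite index $j$ in $A(F)$. Multiplication by $j$ embeds $G(F)$ into $T(F)\oplus\Lambda$, both taken modulo torsion.
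\end{proof}

\begin{proposition}
Theorem \ref{thm-tech} implies Theorems \ref{thm-infinite} and \ref{thm-main}.
\end{proposition}

\begin{proof}
We begin with Theorem \ref{thm-infinite}. The inclusion $\Gamma_\Rib\subset G(L)$ follows from Theorem \ref{thm-tech}(a), and the ``only if'' part is clear. Suppose that $M=G(K)/(G(K)\cap\Gamma_\Rib)$ is free. We may enlarge $L$ so that it is Galois over $K$. The group $G(L)/\Gamma_\Rib$ is countable and torsion-free. Let $W$ be a subgroup of finite rank. Choose a finite Galois extension $F/K$ inside $L$ such that $L=(EF)(\Gamma_\sat)$ and such that every element of $W$ has a positive multiple in the image of $G(F)$.

Since $\Gamma_\Rib$ is divisible, every element of $W$ is represented by a point of $G(L)\cap G(F)_\dv$. Theorem \ref{thm-tech}(b), applied over $F$, therefore gives an integer $d\geq 1$ with
\[W\simeq dW\subset G(F)/(G(F)\cap\Gamma_\Rib).\]
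To see that the last group is free, consider the homomorphism
\[G(F)\longrightarrow M\times\prod_{\sigma\in\Gal(F/K)}G(F)/G(F)_\tor,\qquad P\longmapsto\Bigl(\sum_\sigma\sigma(P),\ (\sigma(P)-P)_\sigma\Bigr).\]
Its target is free by Lemma \ref{lem-free}. If all the $\sigma(P)-P$ are torsion, then $\sum_\sigma\sigma(P)$ and $[F:K]P$ differ by a torsion point. Since $\Gamma_\Rib\subset G(K)_\dv$, the kernel is thus exactly $G(F)\cap\Gamma_\Rib$. Hence $W$ is free, and Pontryagin's criterion applies.

For Theorem \ref{thm-main}, we may assume \eqref{H} and $\Gamma\subset G(K)$ by Proposition \ref{prop-red1}. Theorem \ref{thm-tech}(a) with $E=K$ gives $\Gamma_\Rib\subset G(K(\Gamma_\sat))$. The group $M$ is a torsion-free quotient of the free group $G(K)/G(K)_\tor$ by a subgroup of finite rank. This subgroup lies in a finitely generated direct summand, so $M$ is free, and Theorem \ref{thm-infinite} applies.
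\end{proof}

\section{Comparison of the Ribet closure and the saturated closure}\label{sec-class}

In this section we prove Theorem \ref{thm-class}. We work over $\Kb$, and we may replace $G$ by an isogenous variety. We call $G$ \emph{primitive} if no proper abelian subvariety of $A^\vee$ contains a subgroup of finite index in $c(X)$.

\subsection{Points with trivial symbols}

\begin{lemma}\label{lem-primitive}
\begin{enumerate}[(a)]
\item Every $G$ is isogenous to $G_0\times A'$, with $G_0$ primitive and $A'$ an abelian variety.
\item If $G$ is primitive and $\langle P,\chi\rangle=0$ in $\cM_\Q$ for all $\chi\in X$, then $P\in G_\Rib$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $A_0^\vee\subset A^\vee$ be the smallest abelian subvariety that contains a subgroup of finite index in $c(X)$. After an isogeny, $c(X)\subset A_0^\vee$. Then $G$ is the pull-back of a primitive extension $G_0$ along the quotient map $A\to A_0$. This map splits up to isogeny.

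(b) We may assume that $\pi(P)=f(b)$. Let $g_1,\dots,g_t\colon B\to A^\vee$ correspond to a basis of $X^b$, and let $B'$ be the identity component of $\bigcap_j\ker g_j$. By \eqref{eq-phi} we have $f^\vee g_j+g_j^\vee f=0$, so $g_j^\vee f(B')=0$ for all $j$. The images of the $g_j$ generate $A^\vee$, so $\bigcap_j\ker g_j^\vee$ is finite. Hence $f(B')=0$, and a multiple of $f$ factors through $(g_1,\dots,g_t)$. This means that $\pi(P)\in(\Hom(A^\vee,A)\cdot c(X))_\dv$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-class}}

Put $t=\dim T$. For part (a), we show that the following conditions are equivalent:
\begin{enumerate}[(i)]
\item $\Gamma_\Rib=\Gamma_\sat+G_\Rib$ for every $\Gamma$ of finite rank;
\item the restriction map $\End(G)_\Q\to\End(T)_\Q$ is surjective;
\item $G$ is isogenous to $G_1^t\times A'$, where $G_1$ has a one-dimensional toric part.
\end{enumerate}
We compute in $G(\Kb)_\Q$.

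Assume (i). Let $\Gamma$ be generated by a point $\tau\in T(\Kb)$ with multiplicatively independent coordinates, and let $\psi\in\End(T)$. By \eqref{eq-toric}, $\psi(\tau)\in\Gamma_\Rib$. Hence $\psi(\tau)=\varphi(\tau)+R$ with $\varphi\in\End(G)_\Q$ and $R\in(G_\Rib)_\Q$. The point $R$ lies in $T(\Kb)_\Q$, so it is zero. By the choice of $\tau$, we get $\psi=\varphi|_T$, which proves (ii).

Assume (ii), and write $G=G_0\times A'$ as in Lemma \ref{lem-primitive}. Fix a basis $\chi_1,\dots,\chi_t$ of $X$, and choose $\varphi_{ij}\in\End(G)_\Q$ with $\chi_k\circ\varphi_{ij}|_T=\delta_{jk}\chi_i$. For $P\in\Gamma_\Rib$, write $\langle P,\chi_j\rangle=\sum_i\langle\gamma_{ij},\chi_i\rangle$ with $\gamma_{ij}\in\Gamma_\Q$. By Lemma \ref{lem-symbol}(a), all the symbols of
\[(R_0,R')=P-\sum_{i,j}\varphi_{ij}(\gamma_{ij})\]
vanish. By the same lemma, the symbols of all points of $A'$ vanish. Lemma \ref{lem-primitive}(b), applied to $G_0$, then shows that $(R_0,0)\in(G_\Rib)_\Q$. Since $\pi(R_0,R')\in\Delta_\Q$, the point $R'$ lies in the span of $\Hom(A,A')\cdot\pi(\Gamma)$ and $\Hom(A^\vee,A')\cdot c(X)$. As subgroups of $A'\subset G$, the first of these lies in $\Gamma_\sat$ and the second in $G_\Rib$. This proves (i).

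It is clear that (iii) implies (ii). Conversely, assume (ii) with $t\geq1$. By Wedderburn's principal theorem, the finite-dimensional algebra $\End(G)_\Q$ has a semisimple subalgebra complementary to its radical. One simple factor of this subalgebra maps isomorphically onto $\End(T)_\Q\simeq\mathrm{Mat}_{t\times t}(\Q)$. Let $\epsilon_{ij}$ be its matrix units. The orthogonal idempotents $\epsilon_{11},\dots,\epsilon_{tt}$ and $1-\sum_i\epsilon_{ii}$ decompose $G$ up to isogeny. The first $t$ factors have one-dimensional toric parts and are mutually isogenous through the $\epsilon_{ij}$. The last factor has trivial toric part. This proves (iii).

We turn to part (b). The equality there holds for all $\Gamma$ if and only if (iii) holds and $G_\Rib=G_\tor$. If $t=0$, both conditions hold and we can take $A_1=0$. Suppose that $G=G_1^t\times A'$ with $t\geq1$. By Lemma \ref{lem-primitive}(a), we can arrange that $G_1$ is primitive, which means that its class $q$ generates a Zariski dense subgroup of $A_1^\vee$. Lemma \ref{lem-Grib}, for the frame $(A_1^\vee,q)$, gives
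\[G_\Rib/G_\tor\simeq\{f\in\Hom(A_1^\vee,A_1)_\Q\mid f^\vee=-f\}^t\times\Hom(A_1^\vee,A')_\Q.\]
A polarisation identifies $f\mapsto f^\vee$ with the Rosati involution of $\End(A_1)_\Q$. So $G_\Rib=G_\tor$ if and only if this involution is trivial and $\Hom(A_1,A')=0$. The Rosati involution is a positive anti-involution, so it is trivial exactly when $\End(A_1)_\Q$ is a product of totally real fields.\qed

\section{Results from Kummer theory}\label{sec-Kummer}

In this section and the next, we assume \eqref{H}. We fix an almost abelian extension $E/K$ and put
\[K_0=E(A_\tor,\mu_\infty).\]
We say that an abelian variety over $K$ is \emph{of type $A$} if it is a quotient over $K$ of a power of $A$. Its torsion points are then rational over $K_0$. By \eqref{H} and Poincar\'e reducibility, all homomorphisms between such varieties are defined over $K$. Their products, duals, and geometric abelian subvarieties are again of type $A$.

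Let $H$ be a semiabelian variety over $K$, with Tate module $\Ta(H)=\varprojlim H[n]$, and let $F/K$ be a Galois extension containing $K(H_\tor)$. For $x\in H(K)$, choose points $x_n$ with $nx_n=x$. The \emph{Kummer map}
\[\rho_x\colon\Gal_F\longrightarrow\Ta(H),\qquad\sigma\longmapsto(\sigma(x_n)-x_n)_n,\]
is a continuous homomorphism that is independent of these choices. It is additive in $x$, is compatible with homomorphisms over $K$, and satisfies
\begin{equation}\label{eq-equiv}
\rho_x(\tau\sigma\tau^{-1})=\tau(\rho_x(\sigma))\qquad(\tau\in\Gal_K).
\end{equation}

The next two results are well known for number fields and $E=K$. We prove them in the present generality in Appendix \ref{app-kummer}.

\begin{lemma}\label{lem-theta}
There are $\theta\in\Gal_K$, $\lambda\in\widehat\Z^\times$, and an integer $w\geq1$ with the following properties. The element $\theta$ acts as $\lambda$ on the torsion of all abelian varieties of type $A$ and as $\lambda^2$ on $\mu_\infty$, its image in $\Gal(K_0/K)$ is central, and $\lambda^2-1$ divides $w$ in $\widehat\Z$.
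\end{lemma}

\begin{theorem}\label{thm-open}
Let $C$ be of type $A$, and suppose that $x\in C(K)$ generates a Zariski dense subgroup. Then there is an integer $d_0\geq1$ such that $d_0\Ta(C)\subset\rho_x(\Gal_{K_0})$.
\end{theorem}

We fix $\theta$, $\lambda$, and $w$ from now on. They allow us to descend divisibility in two situations.

\begin{lemma}\label{lem-descent}
Let $H$ be either an abelian variety of type $A$, with $i=1$, or $\Gm$, with $i=2$. Let $x\in H(K)$ and $n\geq1$.
\begin{enumerate}[(a)]
\item If $x\in nH(K_0)$, then $wx\in nH(K)$.
\item Let $K_0\subset F\subset F'$ be Galois extensions of $K$. Suppose that $\Gal(F'/F)$ is abelian and that conjugation by $\theta$ acts on it as $\lambda^{3-i}$. If $x\in nH(F')$, then $wx\in nH(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x=ny$, with $y$ rational over $K_0$ or $F'$ respectively, and put $\xi(\sigma)=\sigma(y)-y\in H[n]$.

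(a) This is Sah's argument. As $\theta$ is central in $\Gal(K_0/K)$, we have $(\lambda^i-1)\xi(\sigma)=(\sigma-1)\xi(\theta)$ for all $\sigma\in\Gal_K$. Hence $w\xi(\sigma)=\sigma(y')-y'$ for some $y'\in H[n]$. Then $wy-y'\in H(K)$ and $wx=n(wy-y')$.

(b) The map $\xi$ induces a homomorphism on $\Gal(F'/F)$. By \eqref{eq-equiv}, it satisfies $\lambda^{3-i}\xi=\lambda^i\xi$. So it is killed by $\lambda-1$, and hence by $w$. Thus $wy\in H(F)$.
\end{proof}

\section{Proof of Theorem \ref{thm-tech}}\label{sec-proof}

We may assume that $G\neq0$. By \eqref{eq-sat-div}, $L=E(\Gamma_\dv)$. This field is Galois over $K$ and contains $K_0$. The groups $\pi(\Gamma)\subset A(K)$ and $c(X)\subset A^\vee(K)$ are finitely generated. Let $(B,b)$ be a frame generated by finite sets of generators of these two groups. Then $B$ is of type $A$, the point $b$ is rational over $K$, and the points of $A$ captured by the frame are exactly those of $\Delta$.

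\subsection{Describing $L$ via characters}

Fix points $b_n\in B(\Kb)$ with $b_1=b$ and $kb_{kn}=b_n$ for all $k,n\geq 1$. Let $K_1$ be the field that they generate over $K_0$. It is Galois over $K$, and $\rho_b$ embeds $\Gal(K_1/K_0)$ into $\Ta(B)$. By \eqref{eq-equiv},
\begin{equation}\label{eq-weight1}
\text{$\Gal(K_1/K_0)$ is abelian, and $\theta$ acts on it as $\lambda$.}
\end{equation}

\begin{claim}\label{claim-fields}
We have $K_0(G_\tor)\subset K_1\subset L$.
\end{claim}

\begin{proof}
Let $\sigma\in\Gal_{K_0}$. Tate modules are torsion-free, so $\sigma$ fixes $K_1$ if and only if $\rho_x(\sigma)=0$ for all $x\in\pi(\Gamma)\cup c(X)$. For $P\in G[n]$, we have $\sigma(P)-P\in T[n]$, and Lemma \ref{lem-weil} gives
\[\chi(\sigma(P)-P)=e_n\bigl(\pi(P),\rho_{c(\chi)}(\sigma)\bmod n\bigr)\qquad(\chi\in X).\]
As $\pi(G[n])=A[n]$, it follows that $\sigma$ fixes $G_\tor$ if and only if $\rho_{c(\chi)}(\sigma)=0$ for all $\chi$. Both inclusions follow.
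\end{proof}

Let $\cM(K)\subset\cM$ be the group of classes of pairs defined over $K$. Then $\cM(K)\cap\Kb^\times=K^\times$, and $\cM(K)/K^\times$ is finitely generated. Let $m=(\cL,u)\in\cM(K)$ and $n\geq1$. As $\cL$ is symmetric, there is a unique isomorphism $[n]^*\cL\simeq\cL^{\otimes n^2}$, and it allows us to view $u$ as a vector in $\cL_{b_n}^{\otimes n^2}$. Choose $v\in\cL_{b_n}^{\otimes n}$ over $\Kb$ with $v^{\otimes n}=u$, and define the character
\[\kappa_n(m)\colon\Gal_{K_1}\longrightarrow\mu_n,\qquad\sigma\longmapsto\sigma(v)/v.\]
It does not depend on $v$, and for $m\in K^\times$ it is the usual Kummer character. By the uniqueness of isomorphisms between rigidified bundles,
\begin{equation}\label{eq-kappa}
\kappa_n(m+m')=\kappa_n(m)\kappa_n(m'),\qquad\kappa_{kn}(km)=\kappa_{kn}(m)^k=\kappa_n(m).
\end{equation}

\begin{claim}\label{claim-compare}
Let $C$ be of type $A$, let $f\colon B\to C$ and $g\colon B\to C^\vee$ be homomorphisms, and put $q=g(b)$. Let $m=(\cL(f,g),u)\in\cM(K)$, so that $u$ is a point of $H_q(K)$ above $f(b)$. If $u_n\in H_q(\Kb)$ satisfies $nu_n=u$, then $\sigma(u_n)-u_n=\kappa_n(m)(\sigma)$ for all $\sigma\in\Gal_{K_1}$.
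\end{claim}

\begin{proof}
By Lemma \ref{lem-weil} with $q_n=g(b_n)$, the group $\Gal_{K_1}$ fixes $H_q[n]$. So we may assume that $u_n$ lies above $f(b_n)$. The laws $+_2$ and $+_1$ give isomorphisms over $K$
\[\cL(f,g)^{\otimes n}\simeq\cL(f,ng),\qquad\cL(f,ng)^{\otimes n}\simeq\cL(nf,ng)=[n]^*\cL(f,g).\]
By uniqueness, together they give the isomorphism used to define $\kappa_n$. The non-zero vectors in the fibre of $\cL(f,ng)$ at $b_n$ are the points of $H_q$ above $f(b_n)$. Under the second isomorphism, $v\mapsto v^{\otimes n}$ becomes multiplication by $n$ in $H_q$. Hence we can take $v=u_n$.
\end{proof}

Put $G^b(K)=G^b\cap G(K)$. Let $P\in G^b(K)$, let $nP_n=P$, and let $\sigma\in\Gal_{K_1}$. The point $\pi(P_n)$ differs from $f_P(b_n)$ by a torsion point, so it is fixed by $\sigma$. Hence $\sigma(P_n)-P_n\in T[n]$, and Claim \ref{claim-compare}, applied to $u_n=\tilde\chi(P_n)$, gives
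\begin{equation}\label{eq-compare}
\chi(\sigma(P_n)-P_n)=\kappa_n(\langle P,\chi\rangle)(\sigma)\qquad(\chi\in X^b).
\end{equation}
An element of $\Ta(T)=\Hom(X,\Ta(\Gm))$ that vanishes on $X^b$ is zero. Therefore
\begin{equation}\label{eq-fix}
\rho_P(\sigma)=0\iff\kappa_n(\langle P,\chi\rangle)(\sigma)=1\text{ for all }n\geq1\text{ and }\chi\in X^b.
\end{equation}

Let $\cN\subset\cM(K)$ be generated by the $\langle\gamma,\chi\rangle$ with $\gamma\in\Gamma\cap G^b$ and $\chi\in X^b$. The groups $\Gamma\cap G^b$ and $\Gamma$ have the same division closure. So $\cN$ spans the space $\cN_\Q$ of Definition \ref{def-rib}, and Claim \ref{claim-fields} and \eqref{eq-fix} give
\begin{equation}\label{eq-L}
\Gal_L=\{\sigma\in\Gal_{K_1}\mid\kappa_n(m)(\sigma)=1\text{ for all }n\geq1\text{ and }m\in\cN\}.
\end{equation}
The maps $\rho_\gamma$ with $\gamma\in\Gamma\cap G^b$ embed $\Gal(L/K_1)$ into a product of copies of $\Ta(T)$. Since $T$ is split, \eqref{eq-equiv} shows that
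\begin{equation}\label{eq-weight2}
\text{$\Gal(L/K_1)$ is abelian, and $\theta$ acts on it as $\lambda^2$.}
\end{equation}

We can now prove part (a) of the theorem. Let $P\in\Gamma_\Rib$. Some positive multiple $Q$ of $P$ lies in $G^b$ and satisfies $\langle Q,\chi\rangle\in\cN$ for all $\chi\in X^b$. Choose $Q_0\in G(K)$ above $\pi(Q)\in A(K)$. Then
\[\chi(Q-Q_0)=\langle Q,\chi\rangle-\langle Q_0,\chi\rangle\in\cM(K)\cap\Kb^\times=K^\times\qquad(\chi\in X^b).\]
After multiplying $Q$ by $[X:X^b]$, we thus have $Q\in G^b(K)$, and so $P\in G(K)_\dv$. By \eqref{eq-fix} and \eqref{eq-L}, the group $\Gal_L$ fixes all division points of $Q$. In particular, $P\in G(L)$.

The rest of this section is devoted to part (b).

\subsection{Kummer theory for the abelian quotient}

\begin{claim}\label{claim-abelian}
There is an integer $d_1\geq1$ such that $d_1p\in nA(K)+\Delta$ for all $n\geq1$ and all $p\in A(K)\cap nA(L)$.
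\end{claim}

\begin{proof}
By \eqref{eq-weight2} and Lemma \ref{lem-descent}(b), we have $wp\in nA(K_1)$. So it suffices to treat points $p\in A(K)\cap nA(K_1)$.

Let $p_1,\dots,p_s$ generate $A(K)$, and let $(C,x)$ be a frame generated by $b,p_1,\dots,p_s$, say with $x=k(b,p_1,\dots,p_s)$. Let $C'$ be the identity component of the kernel of the projection $C\to B$. Choose $r\colon C\to C'$ such that $r|_{C'}$ is multiplication by an integer $j\geq1$. Let $d_0$ be given by Theorem \ref{thm-open} for $(C,x)$. None of these choices depends on $p$ or $n$.

We have $kp=f(x)$ for some $f\colon C\to A$. For $y\in\Ta(C')$, there is $\sigma\in\Gal_{K_0}$ with $\rho_x(\sigma)=d_0y$. Projecting to $B$, we find that $\rho_b(\sigma)=0$, so $\sigma$ fixes $K_1$. Hence $f(d_0y)=k\rho_p(\sigma)$ vanishes modulo $n$. Thus $d_0f$ kills $C'[n]$, and $d_0f|_{C'}=nf'$ for some $f'\colon C'\to A$.

The homomorphism $h=jd_0f-nf'r$ vanishes on $C'$, so a multiple of it factors through $B$. Therefore $h(x)\in\Delta$, and
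\[jd_0kp=nf'(r(x))+h(x)\in nA(K)+\Delta.\qedhere\]
\end{proof}

\subsection{Commutators and Kummer theory for line bundles}

The following claim is the heart of the proof.

\begin{claim}\label{claim-comm}
There is an integer $d_2\geq1$ such that $d_2m\in n\cM(K)$ for all $n\geq1$ and all $m\in\cM(K)$ with $\kappa_n(m)=1$.
\end{claim}

\begin{proof}
Let $d_0$ now be given by Theorem \ref{thm-open} for $(B,b)$. Let $\cL$ be the bundle underlying $m$, and put $\phi=\phi_\cL$ and $q=\phi(b)\in B^\vee(K)$. By \eqref{eq-phi}, we can write $2m=(\cL(\id,\phi),u)$ with $u\in H_q(K)$ above $b$. Choose $u_n\in H_q(\Kb)$ with $nu_n=u$. By Claim \ref{claim-compare}, $u_n$ is rational over $K_1$.

Let $\sigma,\tau\in\Gal_{K_0}$, and let $x,y\in B[n]$ be the reductions of $\rho_b(\sigma)$ and $\rho_b(\tau)$. The points $\xi=\sigma(u_n)-u_n$ and $\eta=\tau(u_n)-u_n$ of $H_q[n]$ lie above $x$ and $y$. Since $K_1/K_0$ is abelian,
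\[0=\sigma\tau(u_n)-\tau\sigma(u_n)=(\sigma(\eta)-\eta)-(\tau(\xi)-\xi).\]
We evaluate both differences by Lemma \ref{lem-weil}, with $q_n=\phi(b_n)$. As the Riemann form $e_n(\cdot,\phi(\cdot))$ is alternating, we obtain
\[1=e_n(y,\phi(x))\,e_n(x,\phi(y))^{-1}=e_n(y,\phi(x))^2.\]
Here $x$ and $y$ can be any points of $d_0B[n]$. The Weil pairing is perfect, so $2d_0^2\phi$ kills $B[n]$. Hence $2d_0^2\phi=n\psi$ for some $\psi\colon B\to B^\vee$, and
\[\cL(\id,\psi)^{\otimes n}\simeq\cL(\id,2d_0^2\phi)\simeq\cL^{\otimes4d_0^2}.\]

Choose any $m'\in\cM(K)$ with underlying bundle $\cL(\id,\psi)$. Then $a=4d_0^2m-nm'$ belongs to $K^\times$ and satisfies $\kappa_n(a)=1$. So $a$ is an $n$-th power in $K_1$. By \eqref{eq-weight1} and Lemma \ref{lem-descent}(b), $a^w$ is an $n$-th power in $K_0$. By Lemma \ref{lem-descent}(a), $a^{w^2}$ is an $n$-th power in $K$. The claim follows with $d_2=4d_0^2w^2$.
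\end{proof}

Let $\cN'$ be the group of elements of $\cM(K)$ that have a positive multiple in $\cN$.

\begin{claim}\label{claim-L}
If $m\in\cM(K)$ and $\kappa_n(m)$ is trivial on $\Gal_L$, then $d_2m\in n\cM(K)+\cN'$.
\end{claim}

\begin{proof}
By \eqref{eq-kappa}, the characters $\kappa_{kn}(m')$ with $k\geq1$ and $m'\in\cN$ form a group. By \eqref{eq-L}, they separate the points of the profinite abelian group $\Gal(L/K_1)$, so they are all of its continuous characters. Hence $\kappa_n(m)=\kappa_{kn}(m')$ for some $k$ and $m'$. In other words, $\kappa_{kn}(km-m')=1$. Claim \ref{claim-comm} gives $d_2(km-m')=knm''$ with $m''\in\cM(K)$. Then $k(d_2m-nm'')=d_2m'\in\cN$, and so $d_2m-nm''\in\cN'$.
\end{proof}

\subsection{End of the proof}

Consider the homomorphism
\[\Phi\colon G^b(K)\longrightarrow Y=\Hom\bigl(X^b,\cM(K)/\cN'\bigr),\qquad Q\longmapsto\langle Q,\cdot\,\rangle.\]
Its kernel lies in $\Gamma_\Rib$, because $\pi(G^b)\subset\Delta$. Let $Y_0$ be the image of $\Hom(X^b,K^\times)$ in $Y$. Then $Y/Y_0$ is finitely generated, and $[X:X^b]Y_0\subset\Phi(T(K))$. So the cokernel of $\Phi$ is an extension of a finitely generated group by a group of finite exponent. Its torsion subgroup is therefore killed by some integer $d_3\geq1$. Finally, let $d_4\geq1$ kill the finite group $(\Delta\cap A(K))/\Hom(B,A)\cdot b$.

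Let $P\in G(L)$ and $n\geq1$ satisfy $nP\in G(K)$. By Claim \ref{claim-abelian} and the surjectivity of $G(K)\to A(K)$, there is $Q_1\in G(K)$ with $\pi(d_1nP-nQ_1)\in\Delta$. Put
\[P'=d_4(d_1P-Q_1)\in G(L),\qquad Q=nP'\in G^b(K).\]
By \eqref{eq-compare}, applied to $Q$ and its division point $P'$, each character $\kappa_n(\langle Q,\chi\rangle)$ is trivial on $\Gal_L$. Applying Claim \ref{claim-L} to a basis of $X^b$, we find $y\in Y$ with $d_2\Phi(Q)=ny$. The class of $y$ in the cokernel of $\Phi$ is torsion, so $d_3y=\Phi(Q_2)$ for some $Q_2\in G^b(K)$. Then
\[n(d_2d_3P'-Q_2)=d_2d_3Q-nQ_2\in\ker\Phi\subset\Gamma_\Rib.\]
Since $\Gamma_\Rib$ equals its division closure, $d_2d_3P'\in G(K)+\Gamma_\Rib$. This proves Theorem \ref{thm-tech}(b) with $d=d_1d_2d_3d_4$.\qed

\appendix

\section{Proofs of Lemma \ref{lem-theta} and Theorem \ref{thm-open}}\label{app-kummer}

We use the following two results.
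\begin{itemize}
\item (Serre \cite[No.~136, Th\'eor\`eme 2']{Ser}; see also \cite[Th\'eor\`eme 3]{Win}.) For an abelian variety over a number field, there is an integer $s\geq1$ such that, for every $z\in\widehat\Z^\times$, some Galois automorphism acts on all torsion points as $z^s$.
\item (Faltings \cite[Chapter VI, Section 3]{FW}.) Over a finitely generated field $K$ of characteristic zero, a $K$-isogeny class of abelian varieties contains only finitely many $K$-isomorphism classes.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{lem-theta}]
Serre's theorem remains true over $K$. Indeed, spread the abelian variety out to an abelian scheme over a smooth $\Q$-variety with function field $K$. The fibre at a closed point is defined over a number field, and its adelic Galois image is a subgroup of that of the generic fibre.

We apply the theorem to the product of $A$ and an elliptic curve. Let $\nu$ be as in the definition of an almost abelian extension. Choose $z=(z_\ell)_\ell\in\widehat\Z^\times$ such that $z_\ell^{2s\nu}\neq1$ for all $\ell$, and $z_\ell^{2s\nu}\not\equiv1\pmod\ell$ for all $\ell>2s\nu+1$. Let $\theta$ be the $\nu$-th power of an automorphism that acts as $z^s$, and put $\lambda=z^{s\nu}$. Then $\lambda^2-1$ divides a positive integer. The Weil pairing on the elliptic curve shows that $\theta$ acts on $\mu_\infty$ as $\lambda^2$. Finally, $\Gal(K_0/K)$ embeds into $\Gal(E/K)\times\mathrm{Aut}(A_\tor)\times\mathrm{Aut}(\mu_\infty)$, and $\theta$ is central in each factor.
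\end{proof}

For number fields and $E=K$, Theorem \ref{thm-open} goes back to Ribet \cite{Rib} and Bertrand \cite{Ber88}. We follow the proof by R\'emond that is reproduced in \cite[Appendix A]{CD}.

\begin{proof}[Proof of Theorem \ref{thm-open}]
Let $n\geq1$, and let $M\subset C[n]$ be the reduction of $\rho_x(\Gal_{K_0})$. By \eqref{eq-equiv}, the isogeny $C\to C/M$ is defined over $K$. By Faltings's theorem, there is a $K$-isogeny $C/M\to C$ whose kernel is killed by an integer $k_1\geq1$ independent of $n$. The composite $\alpha\in\End(C)$ satisfies $k_1\ker\alpha\subset M\subset\ker\alpha$.

The second inclusion shows that $\alpha(x)\in nC(K_0)$. Lemma \ref{lem-descent}(a) gives $w\alpha(x)=ny$ with $y\in C(K)$. The group $(C(K)\cap(\End(C)\cdot x)_\dv)/\End(C)\cdot x$ is finitely generated and torsion; let $k_2$ be its exponent. Then $k_2y=\beta(x)$ for some $\beta\in\End(C)$. Since $\Z x$ is Zariski dense, $k_2w\alpha=n\beta$. Hence $k_2wC[n]\subset\ker\alpha$, and $k_1k_2wC[n]\subset M$. As $\rho_x(\Gal_{K_0})$ is closed, we can take $d_0=k_1k_2w$.
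\end{proof}

\section{On Plessis's conjecture}\label{app-ple}

In this appendix, $K$ is a number field.

\subsection{Ribet points}

We first check that the two meanings of $G_\Rib$ in the introduction agree.

\begin{proposition}\label{prop-deficient}
A point $P\in G(\Kb)$ lies in $\{0\}_\Rib$ if and only if there is a finite extension $F/K$ such that $P\in\ell\,G(F(G[\ell]))$ for all large primes $\ell$.
\end{proposition}

\begin{proof}
Suppose that such an $F$ exists. The class of $P$ in $G(F(G_\tor))/\{0\}_\Rib$ is then divisible by infinitely many primes. This group is free by Theorem \ref{thm-main}, so the class is zero.

Conversely, let $P\in\{0\}_\Rib$. If $T=0$, then $P$ is torsion and the assertion is clear. Otherwise, enlarge $K$ so that \eqref{H} holds and $P\in G(K)$, and use the notation of Section \ref{sec-proof} with $\Gamma=\{0\}$. Some multiple $Q=kP$ with $k\geq 1$ lies in $G^b(K)$ and satisfies $\langle Q,\chi\rangle=0$ in $\cM$ for all $\chi\in X^b$. Let $\ell$ be a prime that does not divide $k[X:X^b]$.

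The field $K(G[\ell])$ contains $\mu_\ell$. By Lemma \ref{lem-weil}, all $\ell$-th division points of the $c(\chi)$ are rational over it, and hence so is $b_\ell$. Choose $Q_\ell$ above $f_Q(b_\ell)$ with $\ell Q_\ell=Q$. The identifications in the proof of Claim \ref{claim-compare} turn $\tilde\chi(Q_\ell)$ into an $\ell$-th root of unity, so this point is rational over $K(G[\ell])$. For $\sigma$ fixing this field, the point $\sigma(Q_\ell)-Q_\ell\in T[\ell]$ is thus killed by $X^b$, and so it is zero. Hence $Q\in\ell\,G(K(G[\ell]))$. The same holds for $P$, because $\ell\nmid k$.
\end{proof}

\subsection{Counterexamples and a corrected conjecture}

The canonical height $h_G$ of \cite[Section 2]{Rem} is the sum of two non-negative functions that are homogeneous of degrees $1$ and $2$. We need only the following consequence:
\begin{equation}\label{eq-height}
h_G(P_n)\leq h_G(P)/n\qquad\text{if }nP_n=P.
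\end{equation}

\begin{proof}[Proof of Corollary \ref{cor-ple}]
By Theorem \ref{thm-class}(a), there are a subgroup $\Gamma$ of finite rank and a point $P\in\Gamma_\Rib$ outside $\Gamma_\sat+G_\Rib$. Both groups equal their division closures, so the same holds for all division points of $P$. These points are rational over $K(\Gamma_\sat)$ by Theorem \ref{thm-main}, and their heights are arbitrarily small by \eqref{eq-height}. So Conjecture \ref{con-ple} fails for the finite rank group $\Gamma_\sat$, which is its own saturated closure. A three-dimensional example follows.
\end{proof}

\begin{example}
Let $A$ be an elliptic curve without complex multiplication, identified with its dual, and let $q_1,q_2\in A(K)$ be linearly independent. Let $G$ be the extension of $A$ by $T=\Gm^2$ with $c(\chi_j)=q_j$, where $\chi_1$ and $\chi_2$ are the coordinates. Then $\End(G)=\Z$. Lemma \ref{lem-Grib}, for the frame $(A^2,(q_1,q_2))$, gives $G_\Rib=G_\tor$.

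Choose $\gamma_i\in G(K)$ above $q_i$, and put $\Gamma=\Z\gamma_1+\Z\gamma_2$. Then $\Gamma_\sat+G_\Rib=\Gamma_\dv$ meets $T$ only in torsion points. On the other hand, the Poincar\'e bundle on $A\times A$ is invariant under exchanging the factors. So $\langle\gamma_1,\chi_2\rangle$ and $\langle\gamma_2,\chi_1\rangle$ have the same underlying bundle, and their difference is an element $a\in K^\times$. After translating $\gamma_1$ by a point of $T(K)$, we may assume that $a=2$. By \eqref{eq-toric} and Theorem \ref{thm-main}, the points $(2^{1/n},1)\in T(\Kb)$ are all rational over $K(\Gamma_\sat)$. Their heights tend to zero, and none of them lies in $\Gamma_\sat+G_\Rib$.
\end{example}

By \eqref{eq-height} and Theorem \ref{thm-main}, if $h_G$ is bounded away from zero on $G(K(\Gamma_\sat))$ outside a group $D=D_\dv$, then $D$ contains $\Gamma_\Rib$. The following statement therefore has the smallest possible exceptional group of this kind.

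\begin{con}
Let $G$ be a semiabelian variety over a number field $K$, let $\Gamma\subset G(\Kb)$ have finite rank, and let $L/K(\Gamma_\sat)$ be finite. Then $h_G$ is bounded from below by a positive constant on $G(L)\setminus\Gamma_\Rib$.
\end{con}

For powers of $\Gm$ and for abelian varieties, this is the special case of R\'emond's conjecture that is considered in \cite{Pot,CD}.

\begin{thebibliography}{99}

\bibitem{Amo} F.~Amoroso, \emph{On a conjecture of G.~R\'emond}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{15} (2016), 599--608.

\bibitem{ADZ} F.~Amoroso, S.~David, and U.~Zannier, \emph{On fields with Property (B)}, Proc. Amer. Math. Soc. \textbf{142} (2014), 1893--1910.

\bibitem{AZ} F.~Amoroso and U.~Zannier, \emph{A relative Dobrowolski lower bound over abelian extensions}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{29} (2000), 711--727.

\bibitem{BS} M.~Baker and J.~H.~Silverman, \emph{A lower bound for the canonical height on abelian varieties over abelian extensions}, Math. Res. Lett. \textbf{11} (2004), 377--396.

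\bibitem{BHP} M.~Bays, B.~Hart, and A.~Pillay, \emph{Universal covers of commutative finite Morley rank groups}, J. Inst. Math. Jussieu \textbf{19} (2020), 767--799.

\bibitem{Bertolin} C.~Bertolin, \emph{Le radical unipotent du groupe de Galois motivique d'un 1-motif}, Math. Ann. \textbf{327} (2003), 585--607.

\bibitem{Ber88} D.~Bertrand, \emph{Galois representations and transcendental numbers}, in: New advances in transcendence theory, Cambridge Univ. Press, 1988, 37--55.

\bibitem{Ber98} D.~Bertrand, \emph{Relative splittings of one-motives}, Contemp. Math. \textbf{210} (1998), 3--17.

\bibitem{CD} S.~Checcoli and G.~A.~Dill, \emph{New evidence for R\'emond's generalisation of Lehmer's conjecture}, arXiv:2506.18776.

\bibitem{CDPT} A.~Conti, I.~Del Corso, A.~Plessis, and L.~Terracini, \emph{Small points in radical extensions of number fields}, arXiv:2607.29208.

\bibitem{Del} P.~Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES \textbf{44} (1974), 5--77.

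\bibitem{FW} G.~Faltings, G.~W\"ustholz et al., \emph{Rational points}, Aspects of Mathematics E6, Vieweg, 1984.

\bibitem{Fuchs} L.~Fuchs, \emph{Infinite abelian groups}, Vol.~I, Academic Press, 1970.

\bibitem{JR} O.~Jacquinot and K.~A.~Ribet, \emph{Deficient points on extensions of abelian varieties by $\Gm$}, J. Number Theory \textbf{25} (1987), 133--151.

\bibitem{Jos} P.~Jossen, \emph{On the Mumford--Tate conjecture for 1-motives}, Invent. Math. \textbf{195} (2014), 393--439.

\bibitem{Lang} S.~Lang, \emph{Fundamentals of Diophantine geometry}, Springer, 1983.

\bibitem{Mum} D.~Mumford, \emph{Abelian varieties}, Oxford Univ. Press, 1970.

\bibitem{Ple} A.~Plessis, \emph{Points de petite hauteur sur une vari\'et\'e semi-ab\'elienne de la forme $\Gm^n\times A$}, Bull. Lond. Math. Soc. \textbf{54} (2022); arXiv:1901.07980.

\bibitem{Pot} L.~Pottmeyer, \emph{Fields generated by finite rank subgroups of $\overline{\Q}^{\,*}$}, Int. J. Number Theory \textbf{17} (2021), 1079--1089.

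\bibitem{Rem} G.~R\'emond, \emph{G\'en\'eralisations du probl\`eme de Lehmer et applications \`a la conjecture de Zilber--Pink}, Panor. Synth\`eses \textbf{52} (2017), 243--284.

\bibitem{Rib} K.~A.~Ribet, \emph{Kummer theory on extensions of abelian varieties by tori}, Duke Math. J. \textbf{46} (1979), 745--761.

\bibitem{Ser} J.-P.~Serre, \emph{\OE uvres. Collected papers}, Vol.~IV, Springer, 2000.

\bibitem{Win} J.-P.~Wintenberger, \emph{D\'emonstration d'une conjecture de Lang dans des cas particuliers}, J. Reine Angew. Math. \textbf{553} (2002), 1--16.

\end{thebibliography}

\end{document}
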